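# The positive index cone and finiteness of Calabi–Yau structures on a six-manifold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *Calabi–Yau threefold* is here a smooth, projective, simply connected threefold with trivial canonical bundle.

Wilson [W1] proved that symplectically deformation equivalent Calabi–Yau threefolds have the same general Kähler cone. He deduced that a symplectic deformation class contains only finitely many complex families. He conjectured that the symplectic hypothesis is unnecessary for this conclusion: **a diffeomorphism class contains only finitely many families of Calabi–Yau threefolds.**

This paper proves finiteness theorems, in every Picard number $\rho\ge3$, in which the symplectic hypothesis is replaced by cohomological data.

Fix a lattice $L$ of rank $\rho$, a cubic form $F(x)=x^3$ and a linear form $c$ on $L$, and a norm on $V=L\otimes\mathbb R$. A threefold *of type* $(L,F,c)$ is a Calabi–Yau threefold with an isomorphism $H^2(X,\mathbb Z)\cong L$ taking the cup-product cubic to $F$ and $c_2(X)$ to $c$. The oriented diffeomorphism class determines the type.

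Write $q_x(y,z)=x\cdot y\cdot z$ and $q_x(y)=x\cdot y^2$. A prime divisor is *rigid* if it deforms with $X$ and no multiple of it moves. We call $X$ *general* if every prime divisor with no moving multiple is rigid. A very general small deformation is general [W3, §2], and a given Kähler class remains Kähler on it.

### Previous results

The best finiteness results for a fixed type that I know are due to Wilson. They cover:

* Picard number $\rho\le2$ [W3, Theorem 0.3];
* any $\rho$, for threefolds containing **no rigid surface** [W3, Theorem 0.1], with a conditional extension when the classes of the rigid surfaces are prescribed [W3, Theorem 4.5];
* $\rho=3$ and a smooth cubic, for threefolds with at most one rigid surface, under an extra condition when the Hessian is singular [W4];
* $\rho=3$, a smooth cubic with irreducible Hessian, and $c$ nonzero at the real flexes, for threefolds that are not birationally elliptic and have no rigid surface with $E^3>0$ [W5].

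In another direction, fibred Calabi–Yau threefolds are bounded [FHS, EFGMS].

### New results

We impose no restriction on the rigid surfaces, and show that an infinite sequence of families must degenerate in three specific ways.

**Theorem A.** *Let $\rho\ge3$. Let $X_1,X_2,\dots$ be general threefolds of type $(L,F,c)$, no two of them deformation equivalent. Let $A_i$ be any Kähler classes of norm one on $X_i$, and suppose $A_i\to p$. Then:*

* *(a) $p^3=0$;*
* *(b) $\det q_p=0$;*
* *(c) for large $i$ there are rigid surfaces $E_i\subset X_i$ with $c\cdot E_i\le0$ and $A_i^2\cdot E_i\to0$.*

Call a nonzero $E\in L$ *special* if
$$c\cdot E\in\{0,-2,-4,-6\},\qquad -18\le E^3\le9,\qquad \operatorname{rank}q_E\le4+\tfrac12\,c\cdot E .$$
The classes in (c) are special, by Lemma 3.1.

**Corollary B.** *Let $\rho\ge3$. Each of the following collections of threefolds of type $(L,F,c)$ has finitely many deformation types.*

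1. *Those with a Kähler class in a given compact subset of $V\setminus\{x:x^3=\det q_x=0\}$.*
2. *If the real projective cubic $F=0$ is smooth with two components: those whose Kähler cone lies in the cone over the interior of the oval.*
3. *Those whose very general small deformation contains no rigid surface with $c_2\cdot E\le0$.*
4. *All of them, if $L$ has no special class. For each $\rho\ge7$ this holds for all $(F,c)$ outside a proper Zariski closed subset.*
5. *All of them, if $\rho=3$, the cubic is smooth, and $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ is transitive on its nine flexes.*

Parts 4 and 5 prove Wilson's conjecture under purely topological hypotheses. By Hilbert's irreducibility theorem, part 5 applies to a density-one set of integral ternary cubics. In these cases the topology determines the general Kähler cone up to finitely many possibilities, modulo automorphisms of $(L,F,c)$. Gross's example, recalled in [W1], shows that diffeomorphic threefolds need not have equal general Kähler cones.

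Part 1 removes the need for a common polarisation in the finiteness argument of [W1]. Part 3 extends [W3, Theorem 0.1] to threefolds with any number of rigid surfaces of positive $c_2$-degree, in unknown classes. Part 2, together with [W5, Theorem 0.2], removes both the flex condition and the birationally elliptic exception from the result of [W5] quoted above.

The proofs rest on the following theorem about arbitrary threefolds. The *positive index cone* is the set of $x$ such that $x^3>0$ and $q_x$ has signature $(1,\rho-1)$.

**Theorem C.** *Let $X$ be any smooth complex projective threefold. Let $\Omega\subset N^1(X)_{\mathbb R}$ be the component of the positive index cone containing the ample cone. Then every $D\in\Omega$ is big, and $\operatorname{vol}(D)\ge D^3$.*

Bigness was known for Calabi–Yau threefolds on a subcone depending on the rigid surfaces [W3, §4], and in a special case with $\rho=3$ [W5, §1].

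The full conjecture is not proved here. What remains is to exclude sequences satisfying (a), (b) and (c) simultaneously.

## 2. Proof of Theorem C

In this section $V=N^1(X)_{\mathbb R}$, and products $x\cdot y$ lie in $V^*$. For a prime divisor $E$, the Hodge index theorem on a resolution of $E$ shows that $q_E$ has exactly one positive eigenvalue.

**Lemma 2.1** (cf. [W3, Lemma 3.3]). *For $x,y\in\Omega$ we have $x^2\cdot y\ge(x^3)^{2/3}(y^3)^{1/3}>0$.*

*Proof.* Put $u=x^2\cdot y$ and $v=x\cdot y^2$. If $u=0$, then $y$ is $q_x$-orthogonal to $x$, so $v<0$. Symmetrically, $v=0$ implies $u<0$. Hence $\{u>0,\ v>0\}$ is open and closed in $\Omega\times\Omega$. It contains the diagonal, so it is everything.

The reverse Cauchy–Schwarz inequalities $u^2\ge x^3v$ and $v^2\ge y^3u$ now give $u^3\ge(x^3)^2y^3$. ∎

Let $\mathcal E$ be the pseudoeffective cone and $\mathcal C\subset V^*$ the interior of its dual. Fix an ample divisor $A$. Let $\mathcal U$ be the connected component containing $A$ of the open set
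$$\{x\in\Omega:\ x\text{ is big and }x^2\in\mathcal C\}.$$

**Lemma 2.2.** *If $x\in\mathcal U$, then $\operatorname{vol}(x)\ge x^3$.*

*Proof.* For a prime divisor $E$, both $x^2\cdot E$ and $A^2\cdot E$ are positive. The Hodge index theorem gives $x\cdot A\cdot E\ne0$. By connectedness, $x\cdot A\cdot E>0$ throughout $\mathcal U$.

By continuity we may assume that $x$ is rational, so a multiple is represented by an effective divisor $G$. Let $S$ be a general member of a very ample multiple of $A$. By Bertini's theorem, $E\cap S$ is irreducible for each component $E$ of $G$. The class $x$ is positive on these curves and nonnegative on all other curves of $S$. So $x|_S$ is nef.

We conclude by a vanishing argument of the kind used in [W3, §4]. For divisible $m$ and $j\ge1$, Kodaira vanishing on $S$ gives injections
$$H^2(K_X+mx+jS)\hookrightarrow H^2(K_X+mx+(j+1)S).$$
By Serre vanishing, $H^2(K_X+mx+S)=0$. Therefore $h^0(K_X+mx+S)\ge m^3x^3/6+O(m^2)$. Since $x$ is big, $m_0x-K_X-S$ is effective for some fixed $m_0$. The lemma follows. ∎

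**Lemma 2.3.** *If $x\in\overline{\mathcal U}$, $x^3>0$ and $x^2\in\mathcal C$, then $x\in\mathcal U$.*

*Proof.* By Lemma 2.2 and continuity of the volume, $x$ is big. It suffices to show that $q_x$ is nondegenerate.

Write $x\equiv\sum a_jE_j$ with $a_j>0$, the $E_j$ prime, and $E_1$ smooth and very ample. Suppose $x\cdot y=0$ in $V^*$. Then $x\cdot y\cdot E_j=0$ and $x^2\cdot E_j>0$, so $y^2\cdot E_j\le0$ for every $j$. But $\sum a_j\,y^2\cdot E_j=x\cdot y^2=0$, so all these numbers vanish. The Hodge index theorem gives $y|_{E_1}\equiv0$, and the Lefschetz theorem gives $y=0$. ∎

We now decompose $D$ as a class in $\mathcal U$ plus a big class. We use the Koszul–Vinberg characteristic function as a barrier, as in interior-point methods. For $\beta\in\mathcal C$ put
$$\varphi(\beta)=\log\int_{\mathcal E}e^{-\beta\cdot y}\,dy,\qquad n(\beta)=-d\varphi_\beta\in V .$$

The vector $n(\beta)$ is the barycentre of a positive density on $\mathcal E$, so it is big. The Hessian $Q_\beta$ of $\varphi$ is the covariance of that density, so it is positive definite. The identity $\varphi(t\beta)=\varphi(\beta)-\rho\log t$ gives
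$$\beta\cdot n(\beta)=\rho,\qquad Q_\beta(\beta,\beta)=\rho .$$

By Fatou's lemma, $\varphi(\beta)\to\infty$ when $\beta$ tends to a point of $\partial\mathcal C$. For fixed $\beta_0\in\mathcal C$, convexity gives $\varphi(\beta)\le\varphi(\beta_0)+(\beta_0-\beta)\cdot n(\beta)$. Hence $|n(\beta)|\to\infty$ there too.

For $\varepsilon>0$ define
$$\mathcal U_\varepsilon=\{x\in\mathcal U:x^3>2\varepsilon\rho\},\qquad \Psi(x)=x+\varepsilon\,n(x^2).$$

**The map $\Psi$ is a local diffeomorphism on $\mathcal U_\varepsilon$.** Suppose $d\Psi_x(y)=0$. Put $\beta=x^2$, $\gamma=x\cdot y$ and $Q=Q_\beta$, so that $y=2\varepsilon Q(\gamma,\cdot)$. Reverse Cauchy–Schwarz for $q_x$ and ordinary Cauchy–Schwarz for $Q$ give
$$2\varepsilon\,x^3\,Q(\gamma,\gamma)=x^3q_x(y)\le(\beta\cdot y)^2=4\varepsilon^2Q(\beta,\gamma)^2\le4\varepsilon^2\rho\,Q(\gamma,\gamma).$$
As $x^3>2\varepsilon\rho$, we get $\gamma=0$, hence $y=0$.

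**For small $\varepsilon$, the image contains $D$.** Let $T\subset\Omega$ be the union of a small closed ball about $A$ and a path from $A$ to $D$. Let $m>0$ be the minimum of the cubic on $T$. Take $\varepsilon$ so small that $\Psi(A)\in T$ and $2\varepsilon\rho<8m/27$.

Suppose $x\in\mathcal U_\varepsilon$ and $\Psi(x)\in T$. By Lemma 2.1,
$$\tfrac32x^3>x^3+\varepsilon\rho=x^2\cdot\Psi(x)\ge(x^3)^{2/3}\bigl(\Psi(x)^3\bigr)^{1/3}. \tag{1}$$
Thus $x^3\ge8m/27$. The classes $x$ and $\varepsilon n(x^2)$ are pseudoeffective with sum in $T$, so both are bounded. In particular $x^2$ stays in a compact subset of $\mathcal C$.

By Lemma 2.3, $\mathcal U_\varepsilon\cap\Psi^{-1}(T)$ is compact. So $T\cap\Psi(\mathcal U_\varepsilon)$ is nonempty, open and closed in the connected set $T$. It therefore contains $D$.

Hence $D=x+\varepsilon n(x^2)$ is big, and $\operatorname{vol}(D)\ge\operatorname{vol}(x)\ge x^3$. Letting $\varepsilon\to0$ in (1), and using $x^3\ge8m/27$, gives $\operatorname{vol}(D)\ge D^3$. ∎

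## 3. Preliminaries on Calabi–Yau threefolds

We identify divisor classes on birational minimal models, all of which are smooth. *Movable* means lying in the closed movable cone. We use the following known results.

**(F1) Flops** ([W2]; [W3, §1]). Consider the flop of an extremal ray with primitive generator $\eta$. There are integers $n_d\ge0$, not all zero, such that
$$F^+(x)=F(x)-(\eta\cdot x)^3\sum_d n_dd^3,\qquad c^+\cdot x=c\cdot x+2(\eta\cdot x)\sum_d n_dd .$$
A rational big movable class $M$ becomes nef, hence semiample, after finitely many $M$-negative flops. The form $c_2$ is nonnegative on movable classes.

**(F2) Divisorial contractions** ([W1, §§2–3]; [W3, §2]). The exceptional divisor $E$ of an extremal divisorial contraction is either contracted to a point, with $1\le E^3\le9$, or is a conic bundle contracted to a curve.

A rigid surface becomes such an exceptional divisor after finitely many $E$-negative flops. On that model $c_2\cdot E=12-2E^3$, and $E^3\le8$ in the conic bundle case. Generality is preserved by flops.

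To an extremal divisorial contraction we attach an integral curve class $\ell$ in the contracted ray: $\ell=-E^2$ in the first case, and the class of a fibre in the second. Then $-9\le\ell\cdot E\le-1$. Moreover $\ell$ is nonnegative on every other prime divisor, and hence on movable classes.

**(F3) Divisorial Zariski decomposition** ([N, Ch. III, §1]). A big class $x$ has a decomposition
$$x=P(x)+N(x),\qquad N(x)=\sum_E\sigma_E(x)E,$$
with $P(x)$ big and movable. It is unchanged by flops, and has these properties:

* Each $\sigma_E$ is nonnegative, convex, homogeneous, and zero on ample classes.
* $N(x)$ has at most $\rho$ components, and every effective integral divisor supported on it has $h^0=1$.
* For $0\le a\le\sigma_E(x)$, the class $x-aE$ is big and $N(x-aE)=N(x)-aE$.

If $x$ is rational, the log minimal model program shows that $P(x)$ is rational. On a model where $P(x)$ is nef, the birational morphism it defines contracts all components of $N(x)$.

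Put $\sigma(x)=\sum_E\sigma_E(x)$. By (F1) and (F2), a rigid surface has $c_2\cdot E\ge-6$. So on every minimal model of a general threefold,
$$c_2\cdot x\ge-6\sigma(x)\qquad\text{for all big }x. \tag{2}$$

**(F4) Wilson's criterion** ([W3, Proposition 1.1]). Calabi–Yau threefolds carrying an integral big movable class $M$, with prescribed values of $M^3$ and $c_2\cdot M$, have finitely many deformation types.

**Lemma 3.1.** *The class of a rigid surface $E$ with $c\cdot E\le0$ is special.*

*Proof.* Use primes for the forms on the model given by (F2). Let $s$ be the sum of the numbers $n_dd\,|\eta\cdot E|$ over all the flops leading to it. Then
$$c\cdot E=c'\cdot E+2s,\qquad F'(E)-s^3\le F(E)\le F'(E)\le9 .$$
As $c'\cdot E=12-2F'(E)\ge-6$, we obtain the stated values of $c\cdot E$, together with $s\le3$ and $F'(E)\ge6+s$. Hence $F(E)\ge6+s-s^3\ge-18$.

If $E$ is contracted to a point, then $\ker\ell\subset\ker q'_E$, so $q'_E$ has rank at most one. Otherwise $q'_E$ vanishes on $\ker\ell$, so it has rank at most two, and $c'\cdot E\ge-4$. In both cases $\operatorname{rank}q'_E\le4+\frac12c'\cdot E$. There are at most $s$ flops, and each changes $q_E$ by a form of rank one. ∎

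**Lemma 3.2.** *There is a positive integer $r=r(\rho)$ such that $rN(x)$ is an integral divisor for every integral big class $x$.*

*Proof.* Write $N(x)=\sum_{j=1}^k a_jE_j$ and $P=P(x)$. Let $X'\to\bar X$ be the morphism defined by $P$ on a model where it is nef.

For each $j$, run the minimal model program for $(X',\epsilon E_j)$ over $\bar X$, with $\epsilon>0$ small. Since $E_j$ is exceptional over $\bar X$, the negativity lemma shows that the program contracts $E_j$ after some flops. The associated class $\ell_j$ satisfies $\ell_j\cdot P=0$.

The integer matrix $M=(-\ell_j\cdot E_l)$ has diagonal entries in $[1,9]$ and nonpositive off-diagonal entries. Write $P$ as an ample class plus an effective divisor $Z$. Each $\ell_j$ is nonzero and nonnegative on the open ample cone, hence positive there. Thus $\ell_j\cdot Z<0$. This persists when we delete the components of $Z$ other than $E_1,\dots,E_k$.

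So $Mz$ has positive entries for some vector $z\ge0$; that is, $M$ is a nonsingular M-matrix. Hadamard's inequality for M-matrices gives $0<\det M\le9^k$. Since $Ma=(-\ell_j\cdot x)_j$ is integral, $r=(9^\rho)!$ works. ∎

**Conventions for §§4–6.** We argue by contradiction. To avoid repeated passage to subsequences, fix a nonprincipal ultrafilter on the indices. "Almost all", "bounded" and limits refer to it. A bounded sequence in a lattice is then constant for almost all $i$. We often omit the index $i$, and $C$ denotes constants independent of it.

The positive index cone is semialgebraic, so it has finitely many components. Thus almost all $A_i$ lie in one component $\Omega$. By Theorem C, *every class in $\Omega$ is big on all these $X_i$.*

## 4. Proof of Theorem A(a)

Suppose $p^3>0$. Fix an integral $D\in\Omega$, and put $M=rP(D)$ on $X=X_i$. This class is integral, big and movable. Let $X'$ be a model on which it is nef.

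On a common resolution, let $\alpha$ be the pullback of $A=A_i$ from $X$, and $\mu$ the pullback of $M$ from $X'$. By the Khovanskii–Teissier inequalities, the sequence $s_k=\alpha^{3-k}\mu^k$ is log-concave. Here $s_0=A^3$ is bounded away from zero, and $s_1=A^2\cdot M\le rA^2\cdot D$ is bounded. So $s_2$ and $s_3$ are bounded. Also $s_3\ge1$.

Siu's criterion [La, Theorem 2.2.15] says that a difference $u-v$ of nef classes is big if $u^3>3u^2v$. Hence there is a constant $K$ such that $K\alpha-\mu$ and $K\mu-\alpha$ are big. Pushing forward,
$$G=KA-M\qquad\text{and}\qquad KM-A$$
are big.

By effective base point freeness [Ko], a fixed multiple of $M$ has a reduced effective representative $B$ on $X'$. By [B, Corollary 1.6], pairs $(X',\operatorname{Supp}B)$ with $X'$ Calabi–Yau and $B$ effective, integral, nef and big of bounded volume form a bounded family. So $X'$ has a very ample divisor $H$ with $H^2\cdot M\le C$. Computing on $X'$,
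$$\sigma(G)\le H^2\cdot G\le K\,H^2\cdot A\le K^2\,H^2\cdot M\le C.$$

On $X$, inequality (2) now gives
$$0\le c\cdot M=K\,c\cdot A-c\cdot G\le K\,c\cdot A+6\sigma(G)\le C .$$
By (F1), the cube of $M$ on $X$ differs from $s_3$ by at most $(c\cdot M/2)^3$. So it is bounded too. This contradicts (F4). ∎

## 5. Proof of Theorem A(b)

Suppose $q_p$ is nondegenerate. It then has signature $(1,\rho-1)$, and $p$ is a null vector by (a). So $q_p$ is negative semidefinite on $\ker(p^2)$, with kernel $\mathbb Rp$ there.

By Lemma 2.1, the functions $B\mapsto p^2\cdot B$ and $B\mapsto p\cdot B^2$ are nonnegative on the open set $\Omega$. Their differentials do not vanish there, so
$$p^2\cdot B>0,\qquad p\cdot B^2>0\qquad(B\in\Omega). \tag{3}$$

Fix an integral $D\in\Omega$, and write $D=P+N$ on $X_i$. If $P$ were bounded, $rP$ would be constant, contradicting (F4). So $|P|\to\infty$.

### Step 1. Chains

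We adapt Laufer's computation sequences and Konno's chain-connected decomposition from surface theory.

A *chain* is a sequence $E_1,\dots,E_n$ of components of $N$, with repetitions allowed, whose partial sums $Z_k$ satisfy $q_A(Z_{k-1},E_k)>0$ for $k\ge2$. Its sum is a *chain sum*.

The line bundle $\mathcal O_{E_k}(-Z_{k-1})$ has negative $A$-degree, so it has no sections. By induction $h^0(\mathcal O_Z)=1$ for each chain sum $Z$. Serre duality and (F3) give $h^2(\mathcal O_Z)=h^0(\mathcal O_X(Z))-1=0$. Thus $\chi(\mathcal O_Z)\le1$, which by Riemann–Roch reads
$$Z^3\le6-\tfrac12\,c\cdot Z. \tag{4}$$

Take a maximal chain whose sum $\Gamma_1$ is at most $rN$. Repeat with $rN-\Gamma_1$, and so on. This writes $rN=\sum\Gamma_j$. By maximality,
$$q_A(\Gamma_j,\Gamma_k)\le0\qquad(j\ne k).$$
By Carathéodory's theorem, the class of $N$ is a nonnegative combination $\sum m_j\Gamma_j$ of at most $\rho$ of these.

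Divide $P$ and the $m_j\Gamma_j$ by the largest of their norms, and take limits. We get vectors $\pi,z_j$, not all zero, with $\pi+\sum z_j=0$. The form $p^2$ is nonnegative on each of them, hence zero on each.

Since $P$ is movable, $q_A(P)\ge0$. So $q_p(\pi)\ge0$, and $\pi\in\mathbb Rp$. Then
$$0=q_p\Bigl(\sum z_j\Bigr)\le\sum q_p(z_j)$$
shows that every $z_j$ lies in $\mathbb Rp$.

Both $P$ and $D$ lie in the half of $\{q_A\ge0\}$ containing $A$, so $q_A(P,D)\ge0$. By (3), $\pi$ is a nonnegative multiple of $p$. Some $z_j$ is therefore a negative multiple of $p$. We have found chain sums $\Gamma$ on the $X_i$ with
$$\Gamma/|\Gamma|\to-p. \tag{5}$$
The next two steps show that this is impossible.

### Step 2. Chain sums near the direction $-p$

Write each class uniquely as $x=-s(x)A+y(x)$ with $q_A(y(x),D)=0$. By (3), the linear maps $s$ and $y$ are uniformly bounded, and there is a constant $\kappa>0$ with
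$$-q_A(y(x))\ge\kappa|y(x)|^2 .$$

Call a nonzero $x$ *deep* if $s(x)\ge K|y(x)|$, where $K$ is a large constant. For such $x$, the form $q_x/s(x)$ is close to $-q_A$, which has $\rho-1\ge2$ positive eigenvalues. So **no prime divisor is deep**.

Let $Z=-sA+y$ be a deep chain sum. As $Z$ is a nonzero lattice vector, $s$ is bounded away from zero, and (4) gives $Z^3\le Cs$. On the other hand,
$$Z^3=2s^3A^3+3s^2A^2\cdot Z-3s\,q_A(y)+y^3\ \ge\ 3s^2A^2\cdot Z+2\kappa s|y|^2,$$
provided $K$ was chosen large enough. Hence there is a constant $C_0$ with
$$Z^3\ge0,\qquad |y|\le C_0,\qquad A^2\cdot Z\le C_0/s. \tag{6}$$

Since $Z$ is not prime, we can write $Z=Z'+E$, where $E$ is the last term of the chain and $Z'$ is a chain sum.

**Claim.** *There are constants $S_0,C_1$ such that, if $s\ge S_0$, then $Z'$ is deep and $|y(E)|\le C_1$.*

Write $E=-tA+w$ with $w=y(E)$. We know $t<K|w|$.

If $t\le-K|w|$, then $s-t\ge K(|y|+|w|)$, so $Z'$ is deep. Applying (6) to $Z$ and $Z'$ gives $|w|\le2C_0$.

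Otherwise $|t|<K|w|$, so $|E|\le C|w|$. By (4) and $Z^3\ge0$,
$$3(Z\cdot E^2-Z^2\cdot E)=Z'^3+E^3-Z^3\le12-\tfrac12\,c\cdot Z\le Cs .$$
We have $0<A^2\cdot E\le A^2\cdot Z\le C_0/s$, and
$$-q_A(E)=-q_A(w)+2t\,A^2\cdot E+t^2A^3 .$$
It follows that
$$Z\cdot E^2=-s\,q_A(E)+y\cdot E^2\ge\kappa s|w|^2-C|w|-C|w|^2,$$
$$Z^2\cdot E=s^2A^2\cdot E-2s\,q_A(y,E)+y^2\cdot E\le Cs+Cs|w| .$$
Together these give $\kappa s|w|^2\le C(s+s|w|+|w|^2)$. For large $s$ this bounds $|w|$ by a constant $C_1$, which we take to be at least $2C_0$.

Finally, $s(Z')\ge s-KC_1$ and $|y(Z')|\le C_0+C_1$. So $Z'$ is deep if $S_0$ is large enough. This proves the claim.

### Step 3. The contradiction

By (5), $\Gamma$ is deep. Remove terms from the end of its chain until $s<S_0$. By the claim,
$$\Gamma=Z_0+\sum b_EE,\qquad b_E\ge0 .$$
Here $Z_0$ is a deep chain sum with $s(Z_0)<S_0$, so it is bounded. There are at most $\rho$ distinct divisors $E$ in the sum, and each has $|y(E)|\le C_1$ and $s(E)\le KC_1$. So each $E$ is either bounded or satisfies $E/|E|\to+p$.

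The class $Z_0$ and the bounded classes $E$ are constant. Fix one index $i_0$, with $A_{i_0}\in\Omega$, at which all of them are effective. The fixed linear form $\beta=A_{i_0}^2$ is positive on them. By (3) it is positive on $p$, hence on the unbounded classes $E$ for almost all $i$.

So $\beta\cdot\Gamma>0$ for almost all $i$. This contradicts (5). ∎

## 6. Proof of Theorem A(c)

Suppose (c) fails. After passing to a subsequence, there is $\delta>0$ such that every rigid $E\subset X_i$ with $c\cdot E\le0$ has $A_i^2\cdot E\ge\delta$.

The linear forms $\theta_i=c+(7/\delta)A_i^2$ are bounded. They are nonnegative on movable classes and at least $1$ on every rigid surface. Hence
$$\sigma(x)\le\theta_i\cdot x\le C|x|\qquad\text{for all big $x$ on }X_i. \tag{7}$$

Let $\mathcal B_{\mathbb Q}$ be the set of rational classes that are big on almost all $X_i$. Let $\mathcal B$ be the interior of its convex hull. Then $\Omega\subset\mathcal B$, and every rational point of $\mathcal B$ lies in $\mathcal B_{\mathbb Q}$.

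For rational $x\in\mathcal B$, the number of components of $N(x)$ on $X_i$ is constant for almost all $i$. Choose an integral $x\in\mathcal B$ minimising this number. Choose also a rational basis $y_1,\dots,y_\rho$ of $V$, contained in $\mathcal B$, with $x=\sum t_jy_j$ and all $t_j>0$.

### Step 1. No component of $N(x)$ has bounded class

Suppose that components $E_i$ of $N(x)$ have a constant class $E$. Let $y\in\mathcal B$ be rational. By (7) and Lemma 3.2, $\sigma_{E_i}(y)$ has a constant rational value $a(y)$. By (F3), $y-a(y)E\in\mathcal B_{\mathbb Q}$.

The negative part of $x'=x-a(x)E$ has fewer components than $N(x)$. By minimality, $x'\in\partial\mathcal B$. Choose a linear form $\beta$, positive on $\mathcal B$, with $\beta(x')=0$. Then $\beta(E)>0$. Normalise so that $\beta(E)=1$; then $\beta(x)=a(x)$.

Since $y_j-a(y_j)E\in\overline{\mathcal B}$, we have $a(y_j)\le\beta(y_j)$ for each $j$. For almost all $i$, the convex function $\sigma_{E_i}-\beta$ is therefore nonpositive on the cone spanned by the $y_j$. It vanishes at the interior point $x$, so it vanishes near $x$. By convexity it is nonnegative on the whole big cone of $X_i$.

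Evaluating at the ample class $A_i$ gives $\beta(A_i)\le0$. This contradicts $A_i\in\Omega\subset\mathcal B$.

### Step 2. The $x$-negative flops are bounded

On any minimal model where the big class $x$ is not nef, the cone theorem provides an $x$-negative birational extremal contraction. Starting from $X_i$, flop such contractions until either $x$ is nef or we meet a divisorial one.

Let $c^{(k)}$ be the second Chern form after $k$ flops. By (F1), each flop lowers $c^{(k)}\cdot x$ by at least $2$. By (2) and (7), $c^{(k)}\cdot x\ge-C$. So the number of flops is bounded.

Likewise $c^{(k)}\cdot y_j\ge-C$ for each $j$, while
$$\sum_j t_j\,c^{(k)}\cdot y_j=c^{(k)}\cdot x\le c\cdot x .$$
So the linear forms $c^{(k)}$ are bounded. By (F1), the classes $\eta$ and the sums $\sum n_dd$ are bounded, and therefore so are the cubic forms. In particular, the cubic form $F'$ of the last model $X_i'$ is constant.

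### Step 3. No divisorial contraction occurs

Suppose that, for almost all $i$, there is an $x$-negative extremal contraction $f:X_i'\to\bar X_i$ of a divisor $E_i$. Let $\ell$ be the class from (F2). Since $\ell\cdot x<0$, the divisor $E_i$ is a component of $N(x)$.

We have $\ell\cdot y_j\ge-9\sigma(y_j)\ge-C$ and $\sum t_j\,\ell\cdot y_j<0$. So $\ell$ is bounded, hence constant. The subspaces
$$T=\ker\ell=f^*N^1(\bar X_i)_{\mathbb R},\qquad W=\{e:\ e\cdot u\cdot v=0\text{ for all }u,v\in T\},$$
with products computed by $F'$, are therefore independent of $i$.

We have $W\cap T=0$. Indeed, suppose $f^*e\in W$ and let $H$ be ample on $\bar X_i$. Then $e\cdot H^2=e^2\cdot H=0$, so $e=0$ by the Hodge index theorem. Thus $\ell$ is injective on $W$.

Now $E_i\in W$, because $\dim f(E_i)\le1$. As $-9\le\ell\cdot E_i\le-1$, the class of $E_i$ is bounded. This contradicts Step 1.

So $x$ is nef on $X_i'$. The fixed integral class $x$ is then big and movable on almost all $X_i$, which contradicts (F4). ∎

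## 7. Proof of Corollary B

If one of the collections had infinitely many deformation types, we could deform its members slightly and pass to a subsequence to obtain a sequence as in Theorem A. Parts 1 and 3 follow at once.

**Part 2.** By (a), the limit $p$ lies on the oval. By (b), $p\cdot y=0$ for some $y\ne0$, and $y\notin\mathbb Rp$ because the cubic is smooth. Then $(sp+ty)^3=t^3y^3$.

So the real line through $p$ and $y$ either meets the cubic only at $p$, or lies in the cubic and hence in the oval. Both are impossible, since every real projective line meets the other, one-sided, component.

**Part 4.** The first assertion follows from (c) and Lemma 3.1.

A special class $e$ satisfies either $\operatorname{rank}q_e\le3$, or $\operatorname{rank}q_e\le4$ and $c\cdot e=0$. For a fixed complex $e\ne0$, the linear map $F\mapsto q_e$ is onto the space of quadratic forms. So these two conditions on $(F,c)$ have codimensions
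$$\tfrac12(\rho-3)(\rho-2)\qquad\text{and}\qquad\tfrac12(\rho-4)(\rho-3)+1 .$$
For $\rho\ge7$, both exceed $\rho-1=\dim\mathbb P(V_{\mathbb C})$. The incidence varieties therefore project to proper closed subsets of the space of pairs $(F,c)$.

**Part 5.** By (a) and (b), $p$ is a flex. Take $E_i$ as in (c).

If $E_i$ has a constant class $E$ along a subsequence, then $E\cdot p^2=0$. By Galois transitivity, the conic $q_E=0$ contains all nine flexes. The form $q_E$ is nonzero because the cubic is smooth, so this contradicts Bézout's theorem.

Otherwise $|E_i|\to\infty$. Let $e$ be a limit of $E_i/|E_i|$. By (c) and Lemma 3.1,
$$p^2\cdot e=e^3=c\cdot e=0 .$$
A flex tangent meets the cubic only at the flex, so $e=\pm p$ and $c\cdot p=0$. Then $c$ vanishes at all nine flexes, so $c=0$. But $c_2\ne0$ on a simply connected Calabi–Yau threefold, by Yau's theorem (see [W3, Introduction]). ∎
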